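\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\be{\beta}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\de{\delta}
\def\vep{\varepsilon}
\def\la{\lambda}
\def\vp{\varphi}
\def\ov{\overline}
\def\sm{\setminus}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Homeo}{Homeo}

\begin{document}
\title[Recovering wild spaces (arbitrary dimension)]
{Recovering wild spaces from their fundamental groups \\ (arbitrary dimension)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To each quotient of the fundamental group of a connected, locally
path-connected, separable metric space we assign a closed singular set. We show
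that the abstract group decides whether two singular sets intersect. If every
point of the space is a singular set, then the space can be recovered from its
fundamental group, whatever its dimension. In particular, if a one-ended
hyperbolic group is not simply connected at infinity, then its Gromov boundary is
determined, among the boundaries of one-ended hyperbolic groups, by the abstract
fundamental group of the boundary.
\end{abstract}

\maketitle

\section{Introduction and definitions}
A point of a space is \emph{wild} if the space is not semi-locally simply
connected at that point. Wild points can leave traces in the abstract fundamental
group. The basic result of this kind is due to Eda \cite[Theorem 1.3]{E:spatial}:
\begin{quote}
The isomorphism type of the fundamental group is a complete homeomorphism
invariant for connected, locally path-connected metric spaces of dimension one
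all of whose points are wild.
\end{quote}
Conner and Eda \cite{CE} gave a construction which produces such spaces as the
Menger sponge, and products of them, from their fundamental groups. Conner and
Kent \cite{CK} recovered the wild set of a planar Peano continuum.
One-dimensional and planar Peano continua are moreover classified up to homotopy
by their fundamental groups \cite{E:onedim, Kent}. In \cite{E:wild} Eda recovered
a simply connected, locally simply connected space $X$ from the fundamental group
of the earring space $E(X,D)$, which is made by attaching a null sequence of
circles along a countable dense set $D$; see also \cite{CKKS}. These results rest
on reduced paths in one-dimensional spaces, or on reduced infinite words. Conner
and Kent suggested in the introduction of \cite{CK} that low dimension is not the
real reason for rigidity, and that what matters is that essential loops cannot be
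moved far.

In the present paper we prove a theorem of this generality. It needs no bound on
the dimension and no description of the fundamental group, which may have torsion
and need not inject into the shape group. A point is singular for a quotient of
$\pi_1(X)$ if the loops in each of its neighborhoods have uncountable image in
that quotient. We show that the abstract group always knows whether two quotients
have a common singular point (Theorem~\ref{thm:touch}). We call $X$ \emph{pinned}
if each wild point is the only singular point of some quotient. The wild set of a
pinned space is recovered from the group (Theorem~\ref{thm:main1}). If all points
are wild, then every isomorphism is induced by a homeomorphism, modulo the
elements which no covering space detects (Theorem~\ref{thm:main2}). Separable
one-dimensional spaces, planar sets and earring spaces are pinned, so the
reconstruction theorems for these three classes receive a common proof.

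The main applications are to spaces of higher dimension which arise in geometry.
We prove the following (Corollary~\ref{cor:hyperbolic}).
\begin{quote}
Let $\Ga$ and $\Ga'$ be one-ended hyperbolic groups, and suppose that $\Ga$ is
not simply connected at infinity. If $\pi_1(\partial\Ga)$ and
$\pi_1(\partial\Ga')$ are isomorphic as abstract groups, then $\partial\Ga$ and
$\partial\Ga'$ are homeomorphic.
\end{quote}
So $\pi_1(\partial\Ga)$ knows the dimension of $\partial\Ga$ and all the groups
$H^k(\Ga;\mathbb{Z}\Ga)$, although the fundamental group at infinity of $\Ga$ does
not. Likewise, Jakobsche's trees of non-simply-connected manifolds are classified
by their fundamental groups. In dimensions at least three the outer automorphism
group of such a fundamental group is the homeomorphism group of the space
(Corollary~\ref{cor:trees}). In place of reduced words we use a fixed point
theorem for actions on simplicial trees (Theorem~\ref{thm:fixed}).

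We now fix the definitions. A \emph{space} $X$ or $Y$ is always a connected,
locally path-connected, separable metric space, with base point $x_0$ or $y_0$.
Its connected open subsets are path-connected. The set of wild points is denoted
by $X^w$, and the reverse of a path $p$ by $p^-$. For a connected open set $U$
and a path $p$ from $x_0$ to a point of $U$, put
\[
[p,U]=\{[p\de] : \de \text{ a path in } U\},\qquad
\pi(p,U)=\{[p\ga p^-] : \ga \text{ a loop in } U\},
\]
where $\de$ and $\ga$ start at the end point of $p$. The group $\pi_1(X,x_0)$
acts from the left on the sets $[p,U]$, and $\pi(p,U)$ is the stabilizer of
$[p,U]$. The conjugacy class of $\pi(p,U)$ depends only on $U$. For any open set
$O$ let $N(O)$ be the normal subgroup generated by all $\pi(p,U)$ with
$U\subseteq O$. A homomorphism is \emph{trivial on} $O$ if it kills $N(O)$.

For an open cover $\mathcal{V}$ of $X$ let $K_{\mathcal{V}}$ be the subgroup
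generated by the groups $N(V)$, $V\in\mathcal{V}$. The intersection $K(X)$ of all
the $K_{\mathcal{V}}$ is the Spanier group of $X$. Every map to a polyhedron
kills $K(X)$. Hence $K(X)$ is trivial when $\pi_1(X)$ injects into the first
shape group.

\begin{dfn}
Let $N$ be a normal subgroup of a group $G$. A subgroup of $G$ is
\emph{$N$-small} if its image in $G/N$ is countable, and \emph{$N$-large}
otherwise. If $G=\pi_1(X,x_0)$, the \emph{singular set} $\Sing(N)$ consists of
the points $x$ such that $\pi(p,U)$ is $N$-large for every connected open
neighborhood $U$ of $x$. It is closed and contained in $X^w$.

A point $x$ is \emph{pinned} if $\Sing(N)=\{x\}$ for some $N$. The space $X$ is
\emph{pinned} if all its wild points are pinned, and \emph{everywhere pinned} if
all its points are pinned.
\end{dfn}

\begin{rmk}
Several ingredients have earlier sources. Sets of points at which a homomorphism
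is not locally trivial occur in Eda's work and in \cite{CKKS}. The use of
uncountable images to locate points is from \cite{CE}. The nested equations of
the next section go back to Higman \cite{Higman}, and Herfort and Hojka \cite{HH}
studied groups in which such systems are solvable. The model for
Theorem~\ref{thm:fixed} is Eda's atomic property \cite{E:atom}, which concerns
homomorphisms from the Hawaiian earring group to free products, that is, trees
with trivial edge stabilizers. To allow edge stabilizers we use counting
quasimorphisms, introduced by Brooks \cite{Brooks} for free groups; see \cite{IPS}
for general actions on trees.
\end{rmk}

\section{infinitary equations}
We isolate the one algebraic property of small loops that we need.

\begin{dfn}\label{dfn:chain}
A \emph{Higman chain} in a group $G$ is a sequence of subgroups
$G_0\supseteq G_1\supseteq\cdots$ with the following property: for all
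$g_n\in G_n$ and all positive integers $k_n$ there are $z_n\in G_n$ such that
\[
z_n=g_n\,z_{n+1}^{\,k_n}\qquad (n\ge 0).
\]
Normal subgroups $M$ and $N$ of $G$ \emph{touch} if there is a Higman chain in
$G$ all of whose terms are both $M$-large and $N$-large.
\end{dfn}

These notions refer only to the abstract group. A homomorphic image of a Higman
chain is again a Higman chain.

\begin{lmm}\label{lmm:local}
Let $p$ be a path from $x_0$ to $x$, and let $U_0\supseteq U_1\supseteq\cdots$ be
connected open neighborhoods of $x$ whose diameters tend to $0$. Then the groups
$\pi(p,U_n)$ form a Higman chain.
\end{lmm}
\begin{proof}
Let $\ga_n$ be a loop in $U_n$ at $x$, and let $k_n\ge1$. Let $\xi^m_m$ be the
constant loop at $x$. For $n<m$ let $\xi^m_n$ be the concatenation of $\ga_n$ and
$k_n$ copies of $\xi^m_{n+1}$, parametrized on $k_n+1$ equal subintervals of
$[0,1]$. If $m<m'$ and $\xi_n^m(t)\ne\xi_n^{m'}(t)$, then $\xi_n^m(t)=x$ and
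$\xi_n^{m'}(t)\in U_m$. So the sequence $(\xi^m_n(t))_m$ is eventually constant
for each $t$, and the convergence is uniform in $t$. The limit $\xi_n$ is a loop
in $U_n$, and it is the concatenation of $\ga_n$ and $k_n$ copies of $\xi_{n+1}$.
\end{proof}

We call such a chain a \emph{local chain} at $x$.

Recall that a real function $\mu$ on a group is a quasimorphism if its defect
$\sup_{g,h}|\mu(gh)-\mu(g)-\mu(h)|$ is finite. It is homogeneous if
$\mu(g^k)=k\mu(g)$ for all $k\in\mathbb{Z}$. For any quasimorphism $\mu$, the
function $\lim_{k\to\infty}\mu(g^k)/k$ is a homogeneous quasimorphism.

\begin{lmm}\label{lmm:diagonal}
Let $(G_n)$ be a Higman chain in $G$. For each $n$ let $\mu_n:G\to\mathbb{Z}$ be
a homogeneous quasimorphism which does not vanish identically on $G_n$. Then
there is $z\in G$ such that $|\mu_n(z)|>n$ for all $n$.
\end{lmm}
\begin{proof}
Let $D_n$ be the defect of $\mu_n$. By homogeneity we can choose $g_n\in G_n$
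inductively so that
\[
\mu_n(g_n)>n+(n+1)D_n+\sum_{i<n}|\mu_n(g_i)|.
\]
Put $k_n=2\mu_n(g_n)$, and let $(z_n)$ be a solution as in
Definition~\ref{dfn:chain}. Since $\mu_n(z_{n+1})$ is an integer,
\[
|\mu_n(z_n)|\ge \mu_n(g_n)\,|1+2\mu_n(z_{n+1})|-D_n\ge\mu_n(g_n)-D_n.
\]
For $i<n$ we have $|\mu_n(z_i)|\ge|\mu_n(z_{i+1})|-|\mu_n(g_i)|-D_n$. Adding
these inequalities gives $|\mu_n(z_0)|>n$.
\end{proof}

Trees are simplicial, not necessarily locally finite, and actions have no
inversions. An element $g$ either fixes a vertex, in which case we put
$\ell(g)=0$, or is hyperbolic, that is, it translates an oriented line, its axis,
by some $\ell(g)>0$. If a group $H$ acts without hyperbolic elements, then either
$H$ fixes a vertex, or there is a ray such that each element of $H$ fixes a
subray pointwise \cite[I.6.4--6.5]{Serre}.

\begin{lmm}\label{lmm:counting}
Let $G$ act on a tree, let $g\in G$ be hyperbolic, and let $s$ be a positively
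oriented segment of its axis. Suppose that no $G$-translate of $s$ lies on this
axis with the negative orientation. Then there is a homogeneous quasimorphism
$\mu:G\to\mathbb{Z}$ such that $\mu(g)>0$ and $|\mu(h)|\le\ell(h)$ for all
$h\in G$.
\end{lmm}
\begin{proof}
Let $|s|$ be the length of $s$. For vertices $u,v$ let $c(u,v)$ be the number of
subsegments of $[u,v]$, oriented from $u$ to $v$, which are $G$-translates of
$s$. The function $F(u,v)=c(u,v)-c(v,u)$ is antisymmetric and $G$-invariant, and
$|F(u,v)|\le d(u,v)$. If $w\in[u,v]$, then $|F(u,v)-F(u,w)-F(w,v)|\le|s|$. By
considering the median of three arbitrary vertices we get
\[
|F(u,v)+F(v,w)-F(u,w)|\le3|s|.
\]
Hence $h\mapsto F(u,hu)$ is a quasimorphism, and its homogenization $\mu$ does
not depend on $u$. If $h$ fixes a vertex, then $\mu(h)=0$. If $h$ is hyperbolic,
take $u$ on its axis. Then $\mu(h)$ is the number of positively oriented
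translates of $s$ per period of the axis, minus the number of negatively oriented
ones. This is an integer of absolute value at most $\ell(h)$, and it is positive
for $h=g$.
\end{proof}

\begin{thm}\label{thm:fixed}
Let $G$ act on a tree $T$, and let $N$ be a normal subgroup of $G$ such that all
edge stabilizers are $N$-small. If all terms of a Higman chain $(G_n)$ in $G$ are
$N$-large, then some $G_n$ fixes a vertex of $T$.
\end{thm}
\begin{proof}
We show that an $N$-large subgroup $H$ which fixes no vertex contains an element
$g$ as in Lemma~\ref{lmm:counting}. This suffices. For if no $G_n$ fixes a
vertex, we obtain quasimorphisms $\mu_n$ as in Lemma~\ref{lmm:diagonal} with
$|\mu_n|\le\ell$, and then an element $z$ with $\ell(z)>n$ for all $n$, which is
absurd.

Since $H$ is not contained in a countable union of edge stabilizers, it contains
a hyperbolic element $a$. Let $A$ be the axis of $a$. A \emph{turn} is an
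unoriented segment of length two. A turn is \emph{native} if it lies in $hA$ for
some $h\in G$, and \emph{foreign} otherwise. Both properties are $G$-invariant.

First we find a foreign turn. Let $P$ be the subgroup of $G$ generated by all $h$
such that $hA$ and $A$ have a common edge. These elements form countably many
cosets of edge stabilizers, so $P$ is $N$-small. Choose $b\in H\sm P$. The lines
$A$ and $bA$ have no common edge, and hence no common end. Let $L$ be the
oriented line from the negative end of $A$ to the positive end of $bA$. Note that
if $h\in P$ and $h'A$ has a common edge with $hA$, then $h'\in P$. If all turns
of $L$ were native, we could pass along $L$ from $A$ to $bA$ through finitely
many translates of $A$, each having a common edge with the next. This would give
$b\in P$. So $L$ contains a foreign turn.

Choose a segment $J=[u,bv]$ of $L$, with $u,v\in A$, which contains a foreign
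turn, begins with a positively oriented edge of $A$, and ends with a positively
oriented edge of $bA$. For large $m$ and $k=1,2,3$, the segment
$I_k=[v,a^{km}u]$ of $A$ is positively oriented. Put
\[
g_1=ba^m,\qquad g_2=ba^mba^{2m},\qquad g=ba^mba^{2m}ba^{3m}\in H.
\]
The concatenation
\begin{equation}\label{eq:axis}
J\cdot bI_1\cdot g_1J\cdot g_1bI_2\cdot g_2J\cdot g_2bI_3
\end{equation}
runs from $u$ to $gu$. At each junction, including the junction with its own
$g$-translate, it follows two consecutive edges of a translate of $A$. So its
translates under the powers of $g$ form a line. This line is the axis of $g$.

The foreign turns of the axis are exactly those inside the copies of $J$. Call
the distance between the centers of two consecutive foreign turns a \emph{gap},
and call a gap \emph{long} if it exceeds the length of $J$. Gaps inside a copy of
$J$ are not long. The gap across a copy of $I_k$ is $r_k=km\ell(a)+c$, where $c$
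does not depend on $k$ or $m$. Take $m$ so large that $r_1$ is long. In the
positive direction the long gaps then read
\[
\dots,\ r_1,\ r_2,\ r_3,\ r_1,\ r_2,\ r_3,\ \dots
\]
with $r_1<r_2<r_3$. Let $s$ consist of the first five pieces of \eqref{eq:axis}.
Its long gaps are $r_1,r_2$, in this order. A negatively oriented translate of
$s$ on the axis would give consecutive long gaps $r_2,r_1$, and these do not
occur. So $g$ and $s$ satisfy the hypothesis of Lemma~\ref{lmm:counting}.
\end{proof}

\section{pinned spaces}
In this section $G=\pi_1(X,x_0)$, and $M$ and $N$ denote normal subgroups.

\begin{lmm}\label{lmm:countable}
If a connected open set $O$ is disjoint from $\Sing(N)$, then $\pi(p,O)$ is
$N$-small. In particular, $\Sing(N)\neq\emptyset$ if and only if $G/N$ is
uncountable.
\end{lmm}
\begin{proof}
Cover $O$ by countably many connected open sets $O_i\subseteq O$ whose groups are
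$N$-small. Let $D$ be a countable dense subset of $O$ which contains the end
point $d_0$ of $p$. For $d\in D$ choose a path $p_d$ from $x_0$ to $d$, with
$p_{d_0}=p$. The components of the sets $O_i\cap O_j$ are open, so they meet $D$.
Hence each element of $\pi(p,O)$ is a finite product of elements
$[p_d\be p_{d'}^-]$, where $\be$ is a path in some $O_i$ from $d\in D$ to
$d'\in D$. For fixed $i,d,d'$ these elements lie in one coset of $\pi(p_d,O_i)$.
So altogether they have countable image in $G/N$.
\end{proof}

Let $X=U\cup V$, with $U$ and $V$ open. We define a bipartite graph $T(U,V)$. Its
vertices of the first type are the sets $[p,C]$ with $C$ a component of $U$.
Those of the second type are the sets $[p,C]$ with $C$ a component of $V$. Its
edges are the sets $[p,E]$ with $E$ a component of $U\cap V$, and an edge joins
the two vertices which contain it. The group $G$ acts on $T(U,V)$ without
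inversions. The next lemma is a form of van Kampen's theorem. We include a proof,
because we make no assumption of injectivity or of local simple connectivity.

\begin{lmm}\label{lmm:tree}
The graph $T(U,V)$ is a tree.
\end{lmm}
\begin{proof}
Give each edge length one and use the metric topology. Choose a continuous
$\la:X\to[0,1]$ with $U=\{\la<1\}$ and $V=\{\la>0\}$. For a path $p$ from $x_0$
to $x$ define a point $\tau(p)$ of the graph as follows. If $x\in U\cap V$, it is
the point of the edge containing $[p]$ at distance $\la(x)$ from the vertex of
the first type. Otherwise it is the unique vertex containing $[p]$. A based map
$h$ from an interval or a disc to $X$ induces a continuous map
$z\mapsto\tau(h\circ\be_z)$ to the graph, where $\be_z$ is any path from the base
point to $z$. In particular the graph is connected.

Let $v_0,e_1,v_1,\dots,e_n,v_n=v_0$ be a closed edge path, where $v_0$ contains
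the constant path. Choose $[p_i]\in e_i$, and let $p_0$ and $p_{n+1}$ be
constant. There are paths $\de_i$, lying in the component which belongs to $v_i$,
with $[p_{i+1}]=[p_i\de_i]$. The loop $\de_0\cdots\de_n$ is null-homotopic, and
so it induces a null-homotopic loop in the graph. The induced loop passes
successively through interior points of $e_1,\dots,e_n$, and along $\de_i$ it
stays in the open star of $v_i$. Hence it is homotopic to the given edge path.
\end{proof}

The following theorem holds for every space $X$, pinned or not.

\begin{thm}\label{thm:touch}
Two normal subgroups $M$ and $N$ of $\pi_1(X,x_0)$ touch if and only if
$\Sing(M)\cap\Sing(N)\neq\emptyset$.
\end{thm}
\begin{proof}
A local chain at a common singular point shows that $M$ and $N$ touch.

Suppose that the singular sets are disjoint. Then $U=X\sm\Sing(M)$ and
$V=X\sm\Sing(N)$ cover $X$. By Lemma~\ref{lmm:countable}, each vertex stabilizer
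of $T(U,V)$ is $M$-small or $N$-small, and each edge stabilizer is $N$-small. If
all terms of a Higman chain are $N$-large, then by Theorem~\ref{thm:fixed} some
term fixes a vertex. That term is $M$-small. So $M$ and $N$ do not touch.
\end{proof}

\begin{lmm}\label{lmm:localize}
Suppose that $\Sing(N)=\{x\}$.
\begin{itemize}
\item[(1)] Let $V$ be a connected open neighborhood of $x$. If
$\pi(p,V)\cap\pi(p',V)$ is $N$-large, then $[p,V]=[p',V]$.
\item[(2)] Let $(G_n)$ be a Higman chain in $G$ whose terms are $N$-large. Then
there is a path $p$ from $x_0$ to $x$ such that, for every connected open
neighborhood $V$ of $x$, some $G_n$ is contained in $\pi(p,V)$.
\end{itemize}
\end{lmm}
\begin{proof}
In the tree $T(X\sm\{x\},V)$ the stabilizers of edges and of vertices of the
first type are $N$-small, by Lemma~\ref{lmm:countable}. A group which fixes two
distinct vertices fixes an edge. This proves (1).

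Let $V_0\supseteq V_1\supseteq\cdots$ be connected open neighborhoods of $x$
whose diameters tend to $0$. By Theorem~\ref{thm:fixed}, for each $k$ some $G_n$
fixes a vertex of $T(X\sm\{x\},V_k)$. This vertex is of the second type, so it is
$[p_k,V_k]$ for a path $p_k$ ending at $x$. For large $n$ the group $G_n$ lies in
$\pi(p_k,V_k)$ and also in $\pi(p_{k+1},V_{k+1})\subseteq\pi(p_{k+1},V_k)$. By
(1) we have $[p_{k+1}]=[p_k\ga_k]$ for a loop $\ga_k$ in $V_k$ at $x$. The
infinite concatenation $p=p_0\ga_0\ga_1\cdots$ is a path to $x$, and
$[p,V_k]=[p_k,V_k]$ for every $k$.
\end{proof}

\begin{thm}\label{thm:main1}
Let $X$ and $Y$ be pinned spaces, and let $\vp:\pi_1(X,x_0)\to\pi_1(Y,y_0)$ be an
isomorphism. Then there is a unique homeomorphism $f:X^w\to Y^w$ such that
\begin{equation}\label{eq:sing}
f(\Sing(N))=\Sing(\vp(N))
\end{equation}
for every normal subgroup $N$. In particular, everywhere pinned spaces with
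isomorphic fundamental groups are homeomorphic.
\end{thm}
\begin{proof}
For each $x\in X^w$ choose $N_x$ with $\Sing(N_x)=\{x\}$. Call a normal subgroup
$N$ \emph{punctual} if it touches itself and any two normal subgroups which touch
$N$ touch each other. By Theorem~\ref{thm:touch}, $N$ is punctual if $\Sing(N)$
is a single point. The converse holds as well. Indeed, if $\Sing(N)$ is empty,
then $N$ does not touch itself. If it contains distinct points $x$ and $x'$, then
$N_x$ and $N_{x'}$ touch $N$ but not each other. The same is true for $Y$.

The isomorphism $\vp$ preserves touching, and hence punctuality. So we can define
$f(x)$ by $\Sing(\vp(N_x))=\{f(x)\}$. For any $N$, Theorem~\ref{thm:touch} gives
\[
x\in\Sing(N)\iff N_x\text{ touches }N\iff f(x)\in\Sing(\vp(N)).
\]
It follows that the map obtained in the same way from $\vp^{-1}$ is inverse to
$f$, and that \eqref{eq:sing} holds. Uniqueness follows by taking $N=N_x$.

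By symmetry it remains to show that $f$ is continuous. Let $p$ be a path from
$x_0$ to $x\in X^w$. The image under $\vp$ of a local chain $\pi(p,U_n)$ is a
Higman chain whose terms are $\vp(N_x)$-large. Lemma~\ref{lmm:localize}(2) gives
a path $q$ from $y_0$ to $f(x)$ with the following property.
\begin{itemize}
\item[$(*)$] For each connected open neighborhood $V$ of $f(x)$ there is a
connected open neighborhood $U$ of $x$ such that
$\vp(\pi(p,U))\subseteq\pi(q,V)$.
\end{itemize}
Take such $V$ and $U$, and let $x'\in U\cap X^w$. The group $\pi(p,U)$ is
$N_{x'}$-large, so $\pi(q,V)$ is $\vp(N_{x'})$-large. By
Lemma~\ref{lmm:countable} the set $V$ meets $\Sing(\vp(N_{x'}))=\{f(x')\}$. Thus
$f(U\cap X^w)\subseteq V$.
\end{proof}

The proof is a construction of $X^w$ from the group. The points are the punctual
normal subgroups, two of them being identified when they touch. By
Lemmas~\ref{lmm:local}, \ref{lmm:countable} and \ref{lmm:localize}, the points
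given by $N_k$ converge to the point given by $N$ if and only if there is a
Higman chain each of whose terms is $N$-large and is $N_k$-large for almost
all~$k$.

\begin{thm}\label{thm:main2}
Suppose that $X$ and $Y$ in Theorem~\ref{thm:main1} are everywhere pinned. Then
there is a path $r$ from $y_0$ to $f(x_0)$ such that
\[
\vp([\ga])\equiv[\,r\,(f\circ\ga)\,r^-]\pmod{K(Y)}
\]
for every loop $\ga$ at $x_0$.
\end{thm}
\begin{proof}
For each homotopy class of paths $p$ starting at $x_0$, choose a path $q=p^*$
which satisfies $(*)$. Put $c(p)=[p^*(f\circ p)^-]$. This is a class of paths
from $y_0$ to $f(x_0)$. Let $r$ be the path chosen for the constant path. Fix an
open cover $\mathcal{V}$ of $Y$; we may assume that its members are connected.
For classes $c,c'$ of paths from $y_0$ to $f(x_0)$ write $c\equiv c'$ if
$c'c^{-1}\in K_{\mathcal{V}}$.

Let $p$ end at $x$. Choose $V\in\mathcal{V}$ containing $f(x)$, and choose $U$ as
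in $(*)$, so that $f(U)\subseteq V$. Let $\be$ be a path in $U$ from $x$ to a
point $x'$, and let $q$ be any path which satisfies $(*)$ for $p\be$. We claim
that
\begin{equation}\label{eq:constant}
[\,q\,(f\circ(p\be))^-]\equiv c(p).
\end{equation}
For a sufficiently small connected open neighborhood $U'\subseteq U$ of $x'$ we
have
\[
\vp(\pi(p\be,U'))\subseteq\pi(q,V)\cap\pi(p^*,V),
\]
since $\pi(p\be,U')\subseteq\pi(p,U)$. The group on the left is
$\vp(N_{x'})$-large. So Lemma~\ref{lmm:localize}(1), applied at $f(x')$, gives
$[q]=[p^*\de]$ for a path $\de$ in $V$. The two sides of \eqref{eq:constant}
therefore differ by $[p^*\de(f\circ\be)^-(p^*)^-]\in K_{\mathcal{V}}$, and the
claim follows.

For any path $p$ starting at $x_0$, the claim shows that $c(p|[0,t])$ is locally
constant in $t$ modulo $\equiv$. Hence $c(p)\equiv[r]$. Now let $\ga$ be a loop
at $x_0$. The groups $\pi(\ga,U)$ are the conjugates by $[\ga]$ of the groups
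belonging to the constant path. So a path in the class $\vp([\ga])[r]$ satisfies
$(*)$ for $\ga$. Using \eqref{eq:constant} with $\be$ constant, we get
\[
\vp([\ga])\,[\,r\,(f\circ\ga)^-]\equiv c(\ga)\equiv[r].
\]
This is the asserted congruence modulo $K_{\mathcal{V}}$. Since $r$ does not
depend on $\mathcal{V}$, the theorem follows.
\end{proof}

\begin{cor}\label{cor:out}
If $X$ is everywhere pinned, the natural homomorphism
$\Homeo(X)\to\Out(\pi_1(X))$ has a left inverse. If in addition $K(X)$ is
trivial, it is an isomorphism.
\end{cor}
\begin{proof}
By the uniqueness in Theorem~\ref{thm:main1}, the assignment $\vp\mapsto f$ is a
homomorphism, kills the inner automorphisms, and sends an automorphism induced by
a homeomorphism to that homeomorphism. The second assertion follows from
Theorem~\ref{thm:main2}.
\end{proof}

A product of two everywhere pinned spaces is not pinned, but the same method
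applies to it.

\begin{cor}\label{cor:product}
Let $X=X_1\times\cdots\times X_m$ and $Y=Y_1\times\cdots\times Y_n$, where all
factors are everywhere pinned. If $\pi_1(X)$ and $\pi_1(Y)$ are isomorphic, then
$m=n$ and, after renumbering, $X_i$ is homeomorphic to $Y_i$ for every $i$.
\end{cor}
\begin{proof}
Write $G=\prod_iG_i$, and let $\rho_i$ denote the projections. A finite product
of subgroups of the $G_i$ is $N$-large if and only if one of its factors is.
Hence
\[
\Sing(N)=\bigcup_i\rho_i^{-1}(\Sing(N\cap G_i)).
\]
Call a set $\rho_i^{-1}(x)$ a \emph{wall}. Every wall is a singular set, and
every singular set is a union of walls. Among the normal subgroups which touch
themselves, put $M\preceq N$ if every normal subgroup touching $M$ touches $N$.
The complement of a wall is a union of walls. So, when $\Sing(N)$ is a wall, we
have $M\preceq N$ if and only if $\Sing(M)=\Sing(N)$. Consequently the minimal
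elements for $\preceq$ are exactly those whose singular set is a wall.

An isomorphism $\vp$ therefore induces a bijection of walls which preserves
disjointness. Distinct walls are disjoint exactly when they belong to the same
factor. So $m=n$ and, after renumbering, we obtain bijections $f_i:X_i\to Y_i$.
Let $\vp_i:G_i\to\pi_1(Y_i)$ be the restriction of $\vp$ followed by the
projection. If $\Sing(M)=\{f_i(x)\}$ in $Y_i$, then $\Sing(\vp_i^{-1}(M))=\{x\}$
by the displayed formula. The proof of continuity in Theorem~\ref{thm:main1} uses
only this property. Hence $f_i$ is continuous, and by symmetry so is its inverse.
\end{proof}

\section{boundaries and other examples}
We need a way to recognize pinned points. Whether a homomorphism on $\pi_1(X)$
kills an unbased loop does not depend on how the loop is joined to $x_0$.

\begin{lmm}\label{lmm:criterion}
Let $x\in X$. Suppose that there are loops $u_n$ whose ranges converge to $x$,
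and homomorphisms $\psi_n:\pi_1(X,x_0)\to Q_n$, such that
\begin{itemize}
\item[(1)] $\psi_n$ does not kill $u_n$;
\item[(2)] each $\psi_n$ is trivial on some neighborhood of $x$;
\item[(3)] each point other than $x$ has a neighborhood on which almost all
$\psi_n$ are trivial.
\end{itemize}
Then $x$ is pinned.
\end{lmm}
\begin{proof}
After passing to a subsequence we have a local chain $\pi(p,U_n)$ at $x$ such
that $u_n$ lies in $U_n$ and $\psi_n$ is trivial on $U_{n+1}$. Conjugating by a
path in $U_n$, we may assume that $u_n$ is based at $x$. We identify loops at $x$
with elements of $\pi_1(X,x_0)$ by means of $p$. Let $N$ be the kernel of the
homomorphism to $\prod_nQ_n/\bigoplus_nQ_n$ given by the $\psi_n$. By (3) we have
$\Sing(N)\subseteq\{x\}$.

We show that each $\pi(p,U_m)$ is $N$-large. Let $z^0,z^1,\dots$ be any elements
of $\prod_nQ_n$, and let $i(n)$ be a sequence which takes each natural number as
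a value infinitely often. For $\vep_n\in\{0,1\}$ consider the loop
$w=u_m^{\vep_m}u_{m+1}^{\vep_{m+1}}\cdots$ in $U_m$. For $n\ge m$ we have
$\psi_n(w)=\psi_n(u_m^{\vep_m}\cdots u_n^{\vep_n})$, and by (1) this value
changes when $\vep_n$ is changed. So we can choose the $\vep_n$ recursively in
such a way that $\psi_n(w)\ne z^{i(n)}_n$ for all $n\ge m$. The image of $w$ then
differs from every $z^i$ modulo $\bigoplus_nQ_n$.
\end{proof}

The first condition below is the one we use in higher dimensions. It says that
each open set contains a loop which cannot be moved out of it, even if we allow
the loop to be split into several loops. The other three conditions place the
earlier theorems in the present setting.

\begin{cor}\label{cor:examples}
A space $X$ is everywhere pinned if
\begin{itemize}
\item[(1)] every nonempty open set contains a closed subset $B$ of $X$ and a loop
which does not belong to $N(X\sm B)$.
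\end{itemize}
It is pinned in each of the following cases:
\begin{itemize}
\item[(2)] $X$ is one-dimensional;
\item[(3)] $X$ is a subset of the plane;
\item[(4)] $X$ is an earring space $E(Z,D)$ of \cite{E:wild}, with $D$ dense in
the space $Z$.
\end{itemize}
\end{cor}
\begin{proof}
In case (1) the space is nondegenerate, so it has no isolated points. Given $x$,
take nonempty open sets which do not contain $x$ and converge to $x$. Let $B_n$
and $u_n$ be the closed sets and loops in them. Apply Lemma~\ref{lmm:criterion}
to the quotient maps by $N(X\sm B_n)$.

In the other cases let $x$ be wild. We take for $\psi_n$ homomorphisms induced by
maps to the circle, so that condition (2) of Lemma~\ref{lmm:criterion} is
automatic.

In case (2), each open neighborhood $U$ of $x$ contains a simple closed curve
$C$, since the range of an essential loop is not a dendrite. Map $C$
homeomorphically to the circle and $X\sm U$ to a point. This map extends to $X$
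because $\dim X=1$. Now let $U$ shrink to $x$.

In case (3), the range of a loop together with its bounded complementary
components is an absolute retract. So the range of an essential loop separates
some point $z\notin X$ from infinity. Being a Peano continuum, it then contains a
simple closed curve around $z$. We obtain points $z_n\notin X$ converging to $x$,
and we let $\psi_n$ be the winding number about $z_n$.

In case (4), use the retractions onto a sequence of distinct attached circles
converging to $x$.
\end{proof}

A Peano continuum $X$ is \emph{compressible} if for every closed set $C\ne X$ and
every nonempty open set $U$ there is a homeomorphism $h$ of $X$ with
$h(C)\subseteq U$.

\begin{lmm}\label{lmm:compress}
Let $X$ be a compressible Peano continuum such that $N(O)\neq\pi_1(X)$ for some
nonempty open set $O$. Then $X$ is a circle or is everywhere pinned.
\end{lmm}
\begin{proof}
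We may assume that $O$ is connected. Choose a nonempty open set $O'$ with
$\ov{O'}\subseteq O$, and a loop which does not belong to $N(O)$. Divide the loop
into finitely many paths, each lying in $O$ or in $X\sm\ov{O'}$. Replace each
path lying in $O$ by an arc or a constant path in $O$ with the same end points.
The resulting loop $\ga$ still does not belong to $N(O)$.

Suppose that the range of $\ga$ contains $O'$. Then one of the finitely many arcs
has interior points in $X$, so some open subset of $X$ is homeomorphic to
$\mathbb{R}$. Every point can be moved into this subset by a homeomorphism. So
$X$ is a closed connected $1$-manifold, that is, a circle.

Otherwise the union $C$ of $X\sm O$ and the range of $\ga$ is a proper closed
set. Given a nonempty open set $U$, choose $h$ with $h(C)\subseteq U$. The closed
set $B=h(X\sm O)$ and the loop $h\circ\ga$ lie in $U$, and the loop does not
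belong to $N(h(O))=N(X\sm B)$. So Corollary~\ref{cor:examples}(1) applies.
\end{proof}

In the next theorem the hypothesis on an open set is imposed on only one of the
two spaces.

\begin{thm}\label{thm:main3}
Let $X$ and $Y$ be compressible Peano continua with isomorphic fundamental
groups. Suppose that $N(O)\ne\pi_1(X)$ for some nonempty open set $O\subseteq X$.
Then $X$ and $Y$ are homeomorphic. Unless they are circles, they are everywhere
pinned.
\end{thm}
\begin{proof}
Let $\vp:\pi_1(Y,y_0)\to\pi_1(X,x_0)$ be an isomorphism. We may assume that $O$
is connected. We look for a nonempty open set $V\subseteq Y$ with
$N(V)\ne\pi_1(Y)$.

Suppose that $X$ is everywhere pinned. Take $x\in O$ and $N$ with
$\Sing(N)=\{x\}$. The subgroup $\vp^{-1}(N)$ has uncountable index, so it has a
singular point $y$ by Lemma~\ref{lmm:countable}. The image under $\vp$ of a local
chain at $y$ has $N$-large terms. By Lemma~\ref{lmm:localize}(2), one of these
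terms lies in $N(O)$. So $\vp(N(V))\subseteq N(O)$ for some open neighborhood $V$
of $y$, and $N(V)\ne\pi_1(Y)$.

Suppose that $X$ is a circle. Every Higman chain in $\mathbb{Z}$ has a trivial
term, by Lemma~\ref{lmm:diagonal} with $\mu_n$ the identity. So $N(V)$ is trivial
for some nonempty open set $V\subseteq Y$.

By Lemma~\ref{lmm:compress}, each of $X$ and $Y$ is thus a circle or is
everywhere pinned. An everywhere pinned space has uncountable fundamental group,
so the same alternative holds for both. Now apply Theorem~\ref{thm:main1}.
\end{proof}

\begin{cor}\label{cor:hyperbolic}
Let $\Ga$ and $\Ga'$ be one-ended hyperbolic groups, and suppose that $\Ga$ is
not simply connected at infinity. Then $\partial\Ga$ and $\partial\Ga'$ are
homeomorphic if and only if their fundamental groups are isomorphic. Every
isomorphism between these fundamental groups is induced by a homeomorphism, up to
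change of base point and modulo $K(\partial\Ga')$.
\end{cor}
\begin{proof}
The boundary of a one-ended hyperbolic group is a Peano continuum
\cite{BM, Bowditch, Swarup}. An element of infinite order acts on it with
north--south dynamics, and the pairs of fixed points of such elements are dense
in the square of the boundary \cite[8.2]{Gromov}. Given $C$ and $U$, take an
element with repelling point outside $C$ and attracting point in $U$. A high
power of it maps $C$ into $U$. So the boundary is compressible.

By \cite{BM}, a Rips complex of $\Ga$ is compactified by $\partial\Ga$ to an
absolute retract in which $\partial\Ga$ is a $Z$-set. Hence the fundamental
pro-group of $\Ga$ at infinity is the shape-theoretic fundamental pro-group of
$\partial\Ga$; see \cite{Guilbault}. By hypothesis it is nontrivial. So the nerve
of some finite cover of $\partial\Ga$ by connected open sets is not simply
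connected. A canonical map to this nerve is surjective on fundamental groups,
because the members of the cover are path-connected. The induced homomorphism is
trivial on a sufficiently small nonempty open set $O$. Thus
$N(O)\ne\pi_1(\partial\Ga)$, and Theorems~\ref{thm:main3} and \ref{thm:main2}
apply. For circles the last assertion is clear.
\end{proof}

Since $H^k(\Ga;\mathbb{Z}\Ga)$ is the reduced \v{C}ech cohomology of
$\partial\Ga$ in degree $k-1$ \cite{BM}, these groups are also determined by
$\pi_1(\partial\Ga)$.

Let $M$ be a closed connected manifold of dimension $n\ge2$, oriented if it is
orientable. We recall the \emph{tree of manifolds} $\mathcal{X}(M)$ of Jakobsche
\cite{Jakobsche}, in the description of \cite{Sw:compacta}. Let $M^\circ$ be
obtained from $M$ by removing the interiors of a dense null family of disjoint
collared $n$-discs. Copies of $M^\circ$ are glued in pairs along their peripheral
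spheres in the pattern of a tree, and the result is compactified by the ends of
the tree. The space $\mathcal{X}(M)$ is an $n$-dimensional Peano continuum. Each
peripheral sphere divides it into two closed \emph{branches}. The branches
attached to one copy of $M^\circ$ form a null family, and every nonempty open set
contains a branch.

\begin{cor}\label{cor:trees}
Let $M$ and $M'$ be closed connected manifolds of dimension at least two which
are not simply connected. Then $\mathcal{X}(M)$ and $\mathcal{X}(M')$ are
homeomorphic if and only if their fundamental groups are isomorphic. If
$\dim M\ge3$, then
\[
\Out(\pi_1(\mathcal{X}(M)))\cong\Homeo(\mathcal{X}(M)).
\]
\end{cor}
\begin{proof}
Let $B$ be a branch, and let $M^\circ\subseteq B$ be the copy which contains the
sphere bounding $B$. Extend the inclusion $M^\circ\to M$ to a map
$\kappa:\mathcal{X}(M)\to M$ by sending the branch attached at each peripheral
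sphere into the disc bounded by that sphere. This is possible by Tietze's
theorem, and $\kappa$ is continuous since the branches and the discs form null
families. The complement of $B$ is mapped into a disc, so $\kappa_*$ kills
$N(\mathcal{X}(M)\sm B)$.

An essential loop of $M$ can be pushed off the open discs into $M^\circ$, since
the discs form a null family and their boundaries are spheres of positive
dimension. This gives a loop in $B$ which is not killed by $\kappa_*$. By
Corollary~\ref{cor:examples}(1) the space $\mathcal{X}(M)$ is everywhere pinned,
and the first assertion follows from Theorem~\ref{thm:main1}. Fischer and
Guilbault \cite{FG} proved that $\pi_1(\mathcal{X}(M))$ injects into the first
shape group. So the second assertion follows from Corollary~\ref{cor:out}.
\end{proof}

\begin{rmk}
(1) The fundamental group cannot be replaced by the first shape group, or by the
fundamental group at infinity. For $n\ge3$ the spaces
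$\mathcal{X}(S^1\times S^{n-1})$ are boundaries of hyperbolic groups
\cite[Theorem 1]{Sw:boundaries}. They all have the same first shape group, an
inverse limit of free groups of finite rank \cite[Section 1]{Sw:boundaries}.
Their dimensions differ, so by Corollary~\ref{cor:trees} their fundamental groups
are pairwise non-isomorphic.

(2) In Theorem~\ref{thm:main1} it is not enough that all points be wild. If $X$
is the Menger curve, then $X$ and $X\times[0,1]$ are wild at every point and have
the same fundamental group.

(3) Theorem~\ref{thm:touch} does not extend to three singular sets. Let $A$ be
the Hawaiian earring with an arc attached at its wild point $o$, and let $*$ be
the free end of the arc. Let $X=A^3$, and let $Y\subseteq X$ consist of the
points with at least one coordinate equal to $*$. By van Kampen's theorem the
inclusion induces an isomorphism of fundamental groups. Let $N_i$ be the kernel
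of the $i$-th projection to $\pi_1(A)$. In either space, the points of
$\Sing(N_i)$ have $i$-th coordinate $o$. The three singular sets have the common
point $(o,o,o)$ in $X$, and no common point in $Y$.

(4) Suppose that a hyperbolic group is simply connected at infinity but its
boundary is not simply connected. Theorem~\ref{thm:main3} still applies if $N(O)$
is a proper subgroup for some nonempty open set $O$. We do not know whether such
an open set must exist, and we leave this case open.
\end{rmk}

\end{document}
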